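\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{defn}{Definition}

\title{A complete solution of Erd\H os's problem on sets without pairwise coprime integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the integers up to $n$ that are divisible by none of the first $s-1$ primes, and let $f(n,k,s)$ be the largest number of them that can be chosen with no $k+1$ pairwise coprime. Erd\H os, who introduced the problem in 1962, conjectured that the best choice is to take the multiples of the $k$ smallest available primes. Ahlswede and Khachatrian disproved this, and no formula has replaced the conjecture.

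We determine $f(n,k,s)$ for all $n$, $k$ and $s$: one of $k+1$ explicit sets is always extremal. It follows that the conjecture is true for all $n$ and $s$ precisely when $k\le 3$. We also show that its original form, with $s=1$, fails for a positive proportion of all $k$. The proof adapts the method of Kupavskii and Sokolov for the Erd\H os--Kleitman matching problem.
\end{abstract}

\section{Introduction}
We write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]=[1,n]$. The primes are $p_1<p_2<\dots$, and $N_s(n)$ is the set of $m\in[n]$ with no prime factor smaller than $p_s$. Throughout the paper,
$$K=k+s-1.$$
Erd\H os \cite{E} initiated the study of
$$f(n,k,s)=\max\big\{|A|: A\subset N_s(n),\ A\text{ has no $k+1$ pairwise coprime elements}\big\}.$$
The obvious candidate for an extremal set is
$$E(n,k,s)=\big\{m\in N_s(n): p_i\mid m\text{ for some }i\in[s,K]\big\}.$$
For $n<p_K$ one may take all of $N_s(n)$, so we always assume $n\ge p_K$. Erd\H os made the following conjecture, first for $s=1$ and later in general (see \cite{AK96} for the history).

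\begin{conjecture}[Erd\H os]\label{conj}
For $n\ge p_K$ we have $f(n,k,s)=|E(n,k,s)|$.
\end{conjecture}

\subsection{The case $s=1$}
The cases $k=1,2$ are easy. The case $k=3$ is due to Choi \cite{Ch} and to Szab\'o and T\'oth, and the case $k=4$ to M\'ocsy, with another proof by Chen and Zhou \cite{CZ}; see also the introduction of \cite{KSY}. We shall use these results.

\begin{theorem}[\cite{Ch,CZ}]\label{t.small}
If $k\le4$ and $n\ge p_k$, then $f(n,k,1)=|E(n,k,1)|$.
\end{theorem}

Ahlswede and Khachatrian \cite{AK94} found a counterexample with $k=212$, and Chen and Zhou \cite{CZ} found one with $k=211$. Kiss, S\'andor and Yang \cite{KSY} proved that the excess of $f(n,k,1)$ over $|E(n,k,1)|$ is unbounded, so that the conjecture fails for infinitely many $k$. They asked for a rate at which the excess grows along a subsequence \cite[Problem 1]{KSY}. These counterexamples give only lower bounds on $f$.

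\subsection{The general case}
Ahlswede and Khachatrian proved Conjecture~\ref{conj} for $n\ge n_0(k,s)$ in \cite{AK95}, and for $k=1$ and all $n,s$ in \cite{AK96}. Their counterexample also shows that it fails for $k=4$, $s=209$.

The problem belongs to the theory of matchings in set families. Put $\supp(m)=\{i:p_i\mid m\}$. Integers are pairwise coprime exactly when their supports form a \emph{matching}, that is, are pairwise disjoint. We are thus looking for a family with no large matching and of maximum weight, where a set weighs the number of integers up to $n$ that it supports. With all weights equal, this is the Erd\H os--Kleitman problem. Kupavskii and Sokolov \cite{KS} solved the latter when the ground set is at most three times as large as the forbidden matching. We use their approach with arithmetic weights.

\subsection{Main result}
Let us describe the extremal sets. For $j\in[0,k]$, let $A_j(n,k,s)$ consist of those $m\in N_s(n)$ that are divisible
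\begin{itemize}
\item by one of the primes $p_s,\dots,p_{K-j}$, or
\item by two distinct primes among $p_{K-j+1},\dots,p_{K+j+1}$.
\end{itemize}
Thus $A_0(n,k,s)=E(n,k,s)$, and in $A_j$ the last $j$ primes are traded for a clique on $2j+1$ primes. The counterexample of \cite{AK94} is a set $A_4$, and those of \cite{KSY} have essentially the same shape. We show that nothing else is ever needed.

\begin{theorem}\label{t.main}
For all $k,s\ge1$ and $n\ge p_K$,
$$f(n,k,s)=\max_{0\le j\le k}|A_j(n,k,s)|.$$
Moreover, for $n\ge p_Kp_{3K}$ the maximum is attained at $j=0$.
\end{theorem}

We measure the failure of Conjecture~\ref{conj} by
$$\Delta(k,s)=\max_{n\ge p_K}\big(f(n,k,s)-|E(n,k,s)|\big).$$
The next theorem finds the worst case for each $k$. In particular, it proves the conjecture for $k=2,3$ and all $s$.

\begin{theorem}\label{t.k}
If $k\le3$, then $\Delta(k,s)=0$ for all $s$. If $k\ge4$, then $\Delta(k,s)\le k(k-3)/2$ for all $s$, and equality holds for a set of $s$ of positive lower density.
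\end{theorem}

Our last theorem shows that the counterexamples to the original conjecture are not rare. Its second part answers the question from \cite{KSY}.

\begin{theorem}\label{t.s}
Let $C>0$.
\begin{itemize}
\item[(i)] The set of $k$ with $\Delta(k,1)\ge C$ has positive lower density.
\item[(ii)] There are infinitely many $k$ with $\Delta(k,1)\ge(\log k)^C$.
\end{itemize}
\end{theorem}

Section~\ref{s.prel} translates the problem into the language of shifted families, and Section~\ref{s.over} outlines the argument. Theorem~\ref{t.main} is proved in Sections~\ref{s.M}--\ref{s.proof}, and Theorems~\ref{t.k} and~\ref{t.s} in Section~\ref{s.delta}. Two numerical estimates are left to the appendix.

\section{Preliminaries}\label{s.prel}
We check the constructions with weights, as in \cite{KS}.

\begin{lemma}
The set $A_j(n,k,s)$ has no $k+1$ pairwise coprime elements.
\end{lemma}
\begin{proof}
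Give weight $1$ to the $k-j$ primes $p_s,\dots,p_{K-j}$ and weight $\frac12$ to the next $2j+1$ primes. The total weight is $k+\frac12$, while the prime divisors of any element of $A_j(n,k,s)$ weigh at least $1$.
\end{proof}

It is convenient to put the excluded integers back. Let $G=[n]\setminus N_s(n)$. Call $A\subset[n]$ \emph{feasible} if $A\supset G$ and $A$ has no $K+1$ pairwise coprime elements. The map $B\mapsto B\cup G$ is a bijection between the sets in the definition of $f(n,k,s)$ and the feasible sets. For $j\le k$ it sends $A_j(n,k,s)$ to $A_j:=A_j(n,K,1)$. We write $E=A_0$.

If $K\le4$, then $E$ is a largest feasible set by Theorem~\ref{t.small}, and Theorem~\ref{t.main} follows. Until the end of Section~\ref{s.proof} we assume $K\ge5$, and we put
$$y=p_K,\quad z=p_{K+1},\quad q_a=p_{K+a},\quad L=\log y,\quad P=p_1\cdots p_K.$$
Note that $y\ge 2K+1\ge11$ and $y+2\le z<2y$.

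A family $\ff$ of finite sets of positive integers is an \emph{up-set} if it is closed under taking finite supersets. It is \emph{shifted} if replacing an element of a member by a smaller positive integer outside that member always gives a member. In a shifted family, $\{b_1<\dots<b_\ell\}\in\ff$ implies $\{a_1<\dots<a_\ell\}\in\ff$ whenever $a_i\le b_i$ for all $i$. The following reduction is standard; for integers it was used in \cite{AK95}.

\begin{lemma}\label{l.shift}
There are a largest feasible set $A$ and a shifted up-set $\ff$ such that $\emptyset\notin\ff$, the family $\ff$ has no matching of size $K+1$, and
$$A=\{m\in[n]:\supp(m)\in\ff\}.$$
\end{lemma}
\begin{proof}
If a feasible set contains $1$, then it omits one of $p_1,\dots,p_K$, and exchanging $1$ for this prime keeps it feasible. Among the largest feasible sets that avoid $1$, let $A$ have the least sum.

Fix primes $p<q$. If $q\mid m$ and $p\nmid m$, let $\sigma(m)$ be obtained from $m$ by replacing every factor $q$ by $p$. Otherwise let $\sigma(m)=m$. Form $A'$ by replacing each $m\in A$ with $\sigma(m)\notin A$ by $\sigma(m)$. Then $|A'|=|A|$, and $G\subset A'$ because $\sigma(G)\subset G$.

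Suppose that $b_0,\dots,b_K\in A'$ are pairwise coprime. One of them is new, say $b_0=\sigma(m)$ with $m\in A$. The others are not divisible by $p$, so they lie in $A$ and were not moved. Then $m,\sigma(b_1),\dots,\sigma(b_K)$ are pairwise coprime elements of $A$, which is impossible. Hence $A'$ is feasible, and $A'=A$ by the choice of $A$.

Let $\ff$ consist of all finite sets that contain $\supp(m)$ for some $m\in A$. It is an up-set with no matching of size $K+1$, and it is shifted by what we just proved. The set $\{m\in[n]:\supp(m)\in\ff\}$ is feasible and contains $A$, so it equals $A$.
\end{proof}

We fix such $A$ and $\ff$. We also need explicit estimates for the prime counting function $\pi$ and for $\theta(x)=\sum_{p\le x}\log p$. With $c=1.25506$, Rosser and Schoenfeld \cite[Corollaries 1 and 3, Theorems 9 and 10]{RS} proved
\begin{gather}
\pi(x)>\frac{x}{\log x}\quad(x\ge17),\qquad \pi(x)<\frac{cx}{\log x}\quad(x>1),\label{e.pi}\\
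\pi(2x)-\pi(x)>\frac{3x}{5\log x}\quad(x\ge20.5),\label{e.2x}\\
\theta(x)<1.02x\quad(x>0),\qquad\theta(x)>0.84x\quad(x\ge101).\label{e.theta}
\end{gather}
A positive integer is \emph{$u$-rough} if it has no prime factor $\le u$. Let $\Phi(x,u)$ count the $u$-rough integers up to $x$, including $1$. Fan \cite{Fan1}, \cite[Theorem 2.3]{Fan2} proved
\begin{equation}\label{e.fan}
\Phi(x,u)<\frac{x}{\log u}\quad(1<u\le x),\qquad \Phi(x,u)>\frac{0.4x}{\log u}\quad(7\le u\le x^{2/3}).
\end{equation}

\section{An overview of the proof}\label{s.over}
Let $M=E\setminus A$ be the set of \emph{missing} integers and $X=A\setminus E$ the set of \emph{extra} integers. Since $E$ is feasible,
\begin{equation}\label{e.XM}
|X|\ge|M|.
\end{equation}
We show that either $A$ is one of the sets $A_j$, or \eqref{e.XM} fails.

\begin{defn}
As $\ff$ is shifted, the primes in $A$ are $p_1,\dots,p_t$ for some $t\le K$. Put $d=d(A)=K-t$.
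\end{defn}

If $d=0$, then $A\supset E$. Any further element would be coprime to $p_1,\dots,p_K$, so $A=E$. From now on we assume $d\ge1$.

We take the following scheme from \cite{KS}. The singletons of $\ff$ are set aside, and one parameter controls both the gain and the loss. Missing members are found by fixing most of a forbidden matching inside $\ff$ and completing it in many ways. Which matching to use depends on the position of $n$ relative to
$$n_1=z^2q_2\qquad\text{and}\qquad n_2=(K+1)yzP.$$

For $n<n_1$, every extra integer is a product of two primes. Here we use the nested pairs from Frankl's proof \cite{F87} of the Erd\H os--Gallai theorem, which are also central in \cite{KS}. This is where the sets $A_j$ come from.

For $n_1\le n<n_2$, we fix $d$ pairwise coprime elements of $A$. They involve few primes, so they leave many integers missing. We bound $|M|$ and $|X|$ by multiples of
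$$\lambda=\frac1{p_{t+1}}+\dots+\frac1{p_K}.$$

For $n\ge n_2$, a fixed matching may involve too many primes. Instead we average over matchings made of arithmetic progressions with difference $P$, and we compare $|M|$ and $|X|$ with the size of
$$S=\{m>1: m\text{ is $y$-rough and }zm\in A\}.$$
This part is modelled on Frankl's shadow argument for the Erd\H os Matching Conjecture \cite{F13}. A shadow inequality is also a key tool in \cite{AK95}.

\section{Bounds on $|M|$}\label{s.M}
We give one bound for each of the three ranges.

\begin{lemma}\label{l.pair}
There is $j\in[0,k]$ with the following properties. For $a\ge K+1-j$, the family $\ff$ contains neither $\{a\}$ nor any pair $\{a,b\}$ with $b>a$ and $b\ge K+2+j$. Also,
\begin{equation}\label{e.pair}
|M|\ge\sum_{a=K+1-j}^{K}\big(\pi(n/p_a)-K-j\big).
\end{equation}
\end{lemma}
\begin{proof}
The singletons $\{1\},\dots,\{s-1\}\in\ff$ and the pairs $\{K+1-j,K+2+j\}$, $j\in[0,k]$, form a matching of size $K+1$. So one of these pairs is not in $\ff$. The first property follows because $\ff$ is a shifted up-set. For each $a\in[K+1-j,K]$, the prime $p_a$ is therefore missing, and so is every $p_ap_b\le n$ with $b\ge K+2+j$. This gives \eqref{e.pair}.
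\end{proof}

\begin{lemma}\label{l.fixed}
There is a prime $w>y$ such that
\begin{equation}\label{e.w}
\theta(w)\le\log2+K\log n,\qquad \pi(w)\le K+\frac{K\log n}{L},
\end{equation}
and $|M|\ge\sum_{i=t+1}^K\Phi(n/p_i,w)$.
\end{lemma}
\begin{proof}
Adding $p_{t+1}$ to $A$ destroys feasibility. Hence $A$ contains $K$ pairwise coprime elements that are coprime to $p_{t+1}$. At least $d$ of them, say $b_1,\dots,b_d$, are also coprime to $p_1\cdots p_t$. Let $T\ge d$ be the size of the union of their supports, and map this union onto $[t+2,t+1+T]$ preserving the order. No element increases, so the supports go to a matching $F_1,\dots,F_d$ in $\ff$.

Put $w=p_{t+1+T}>y$. Then $p_{t+2}\cdots p_{t+1+T}\le b_1\cdots b_d\le n^d$. This gives the first inequality in \eqref{e.w}, as $p_1\cdots p_{t+1}\le2n^t$. It also gives $y^{\pi(w)-K}\le n^d$, and hence the second.

If $m$ is $w$-rough, then $\{t+1\}\cup\supp(m)$ is disjoint from the $K$ members $\{1\},\dots,\{t\},F_1,\dots,F_d$ of a matching in $\ff$. So it is not in $\ff$. By shiftedness, $p_im\notin A$ for all $i\in[t+1,K]$. These products are distinct, and those not exceeding $n$ are missing.
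\end{proof}

The following claim is proved in the appendix.

\begin{claim}\label{c.phi}
If $n_1\le n<n_2$ and $w$ satisfies \eqref{e.w}, then $\Phi(x,w)\ge x/(5L)$ for all $x\ge n/y$.
\end{claim}

\begin{lemma}\label{l.runs}
If $n\ge n_2$, then $|M|\ge(K+2)|S|$.
\end{lemma}
\begin{proof}
In each residue class coprime to $P$, list the integers greater than $1$ in increasing order, and cut the list into \emph{runs} of $2K+3$ consecutive terms. The terms of a run are pairwise coprime. Indeed, a common prime divisor of two terms would be at least $z$ and would divide $iP$ for some $0<i\le2K+2<z$.

Take a run $U$ with $a=|U\cap S|\ge1$. All its terms are at most $n/z+(2K+2)P\le n/y$, where we used $n\ge n_2$ and $z-y\ge2$. At most one term is divisible by $z$. Choose $m_0\in U\cap S$, taking this multiple of $z$ if it belongs to $S$. Obtain $U'$ from $U$ by deleting $m_0$ and the multiple of $z$, if there is one. Then $|U'|\ge2K+1$ and $|U'\cap S|=a-1$, and all elements of $U'$ are coprime to $zm_0\in A$.

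Join $i\in[K]$ to $m\in U'$ if $p_im\in A$. Since $\ff$ is a shifted up-set, each element of $U'\cap S$ is joined to all of $[K]$. A matching of this bipartite graph that covers $[K]$ would give, together with $zm_0$, a set of $K+1$ pairwise coprime elements of $A$. By Hall's theorem, some nonempty $I\subset[K]$ has at most $|I|-1$ neighbours. It follows that $|I|\ge a$, and that the number of non-edges is at least
$$|I|\,(2K+2-|I|)\ge a(K+2).$$
Each non-edge gives a missing integer $p_im$, and these are distinct over all runs. Summing over $U$ finishes the proof.
\end{proof}

\section{Bounds on $|X|$}\label{s.X}
For $\ell\ge0$ put $Q_\ell=\{q_1,\dots,q_{\ell(d+1)}\}$. We start with a version of an observation of Frankl \cite{F87}.

\begin{lemma}\label{l.path}
For every $m\in X$ there is $\ell\ge1$ such that at least $\ell+1$ primes of $Q_\ell$ divide $m$.
\end{lemma}
\begin{proof}
Let $\supp(m)=\{a_1<\dots<a_r\}$, so that $a_1\ge K+1=t+d+1$. If there is no such $\ell$, then $a_i\ge t+i(d+1)$ for all $i\in[r]$. By shiftedness, $\ff$ contains the sets $\{t+h+(i-1)(d+1):i\in[r]\}$ for $h\in[d+1]$. Together with $\{1\},\dots,\{t\}$ they form a matching of size $K+1$.
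\end{proof}

In particular, every extra integer has at least two distinct prime factors. Put
$$\gamma_\ell=\frac1{2(\sqrt\ell+\sqrt{\ell+1})^2},\qquad\tau_\ell=\sum_{q\in Q_\ell}\frac1q.$$
The next claim is also proved in the appendix.

\begin{claim}\label{c.sum}
We have $\displaystyle\gamma_1+L\sum_{\ell\ge2}\frac{\gamma_\ell\,\tau_\ell^{\ell-1}}{(\ell-1)!}<\frac15$.
\end{claim}

\begin{lemma}\label{l.sum}
If $n\ge n_1$, then $|X|<\lambda n/(5L)$.
\end{lemma}
\begin{proof}
We use the inequality $q_a\ge y+2a$. Put
$$\varepsilon_\ell=\sum_{(\ell-1)(d+1)<a<b\le\ell(d+1)}\frac1{(y+2a)(y+2b)}.$$
Let us first show that $\varepsilon_\ell\le\gamma_\ell\lambda$. Write $Y=y+2$ and $b=(\ell-1)(d+1)+i+1$ with $i\in[d]$. For a given $i$ there are $i$ values of $a$, and
$$y+2a\ge Y+2(\ell-1)i,\qquad y+2b\ge Y+2\ell i,\qquad p_{K+1-i}\le Y-2i.$$
(For $i=K$ the last inequality holds because $y\ge2K$.) With $v=2i/(Y-2i)$, the ratio of the contribution of $i$ to $1/p_{K+1-i}$ is at most
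$$\frac{i(Y-2i)}{(Y+2(\ell-1)i)(Y+2\ell i)}=\frac1{2\big(v^{-1}+2\ell+1+\ell(\ell+1)v\big)}\le\gamma_\ell,$$
by the AM--GM inequality. Summing over $i$ gives $\varepsilon_\ell\le\gamma_\ell\lambda$.

Now sort the integers $m\in X$ by the least $\ell$ in Lemma~\ref{l.path}. If $\ell=1$, then $m$ is $q_aq_b$ times a $y$-rough number, where $a<b\le d+1\le K+1$. Here $(y+2a)(y+2b)\le(2y-1)(2y+1)$ and $n>y^3$, so
$$x:=\frac n{(y+2a)(y+2b)}>\frac y4>L.$$
Therefore $\Phi(x,y)\le x/L$: this is \eqref{e.fan} if $x\ge y$, and $\Phi(x,y)=1$ otherwise. So there are at most $n\varepsilon_1/L$ integers with $\ell=1$.

If $\ell\ge2$, then at most $\ell-1$ primes of $Q_{\ell-1}$ divide $m$. Hence $m$ is divisible by two primes of $Q_\ell\setminus Q_{\ell-1}$ and by $\ell-1$ further primes of $Q_\ell$. There are at most $n\varepsilon_\ell\tau_\ell^{\ell-1}/(\ell-1)!$ such integers. Add these bounds and apply Claim~\ref{c.sum}.
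\end{proof}

The last bound adapts the shadow inequality of \cite{F13} to prime powers. Sorting by the largest $\ell$ follows \cite{FK}.

\begin{lemma}\label{l.shadow}
If $X\ne\emptyset$, then $|X|<(K+2)|S|$.
\end{lemma}
\begin{proof}
Each $x\in X$ distributes a unit of charge. If $z\mid x$, it gives everything to $x/z\in S$. Otherwise, take the largest $\ell$ such that at least $\ell+1$ primes of $Q_\ell$ divide $x$. By maximality there are exactly $\ell+1$ of them. For each such prime $q$, the number $x/q$ receives $1/(\ell+1)$. It belongs to $S$, since $zx/q\le n$ and $\ff$ is a shifted up-set.

Fix $m\in S$. It receives at most $1$ from $zm$. Any other donor is of the form $x=qm$ with $z\nmid x$, and there are two cases.

If $q\mid m$, then $\supp(x)=\supp(m)$. So $m$ determines $\ell$, and $q$ is one of $\ell+1$ primes. These donors give at most $1$ in total.

If $q\nmid m$, then exactly $\ell$ primes of $Q_\ell$ divide $m$, and for $\ell'>\ell$ fewer than $\ell'$ primes of $Q_{\ell'}$ do. Again $m$ determines $\ell$. There are at most $|Q_\ell|-\ell=\ell d$ choices of $q$, so these donors give at most $\ell d/(\ell+1)<K$.

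Thus every element of $S$ receives less than $K+2$.
\end{proof}

\section{Proof of Theorem~\ref{t.main} for $K\ge5$}\label{s.proof}
Recall that $A=E$ if $d=0$, and that we assume $d\ge1$. We show that then $n<\min\{n_1,p_Kp_{3K}\}$ and $A=A_j$ for some $j\in[0,k]$. This proves both parts of the theorem.

\subsection{Small $n$}
Let $n<n_1$, and take $j$ from Lemma~\ref{l.pair}. A $y$-rough number below $n_1$ with at least two distinct prime factors has the form $p_ap_b$ with $K<a<b$. If it lies in $A$, then $b\le K+j+1$. Hence
\begin{equation}\label{e.X}
|X|\le\binom{j+1}2.
\end{equation}
Since $d\ge1$, the prime $y$ is missing. So \eqref{e.XM} and \eqref{e.X} force $j\ge1$. Comparing \eqref{e.XM}, \eqref{e.pair} and \eqref{e.X}, we get
\begin{equation}\label{e.key}
\pi(n/y)\le K+j+\frac{j+1}2.
\end{equation}
The right-hand side is less than $3K$, so $n<p_Kp_{3K}$.

Suppose that $n\ge p_{K+1-j}\,p_{K+j+2}\,p_{K+j+3}$. Then $n/y>2p_{K+j+3}$, and $p_{K+j+3}\ge23$. By \eqref{e.pi} and \eqref{e.2x},
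$$\pi(n/y)>\Big(1+\frac3{5c}\Big)(K+j+3)>1.47(K+j+3).$$
As $K\ge j$, this contradicts \eqref{e.key}.

Thus $n<p_{K+1-j}\,p_{K+j+2}\,p_{K+j+3}$. An integer $m\in[n]\setminus A_j$ has no prime factor below $p_{K+1-j}$ and at most one below $p_{K+j+2}$. Therefore $|\supp(m)|\le2$, and $\supp(m)\notin\ff$ by Lemma~\ref{l.pair}. We conclude that $A\subset A_j$, and hence $A=A_j$.

\subsection{Moderate $n$}
Let $n_1\le n<n_2$. By Lemma~\ref{l.fixed}, Claim~\ref{c.phi} and Lemma~\ref{l.sum},
$$|M|\ge\sum_{i=t+1}^K\frac n{5Lp_i}=\frac{\lambda n}{5L}>|X|,$$
which contradicts \eqref{e.XM}.

\subsection{Large $n$}
Let $n\ge n_2$. The prime $y$ is missing, so $X\ne\emptyset$ by \eqref{e.XM}. Lemmas~\ref{l.runs} and~\ref{l.shadow} give $|M|\ge(K+2)|S|>|X|$, again a contradiction. Theorem~\ref{t.main} is proved.\qed

\section{Proofs of Theorems~\ref{t.k} and~\ref{t.s}}\label{s.delta}
We begin with the upper bound in Theorem~\ref{t.k}. We have seen that $E$ is extremal unless $K\ge5$ and $n<n_1$. In that range, $A_j\setminus E$ consists of products of two distinct primes among $p_{K+1},\dots,p_{K+j+1}$. If it is nonempty, then $n>p_K^2$, and $E\setminus A_j$ contains $p_a$ and $p_a^2$ for all $a\in[K+1-j,K]$. So either $|A_j|\le|E|$, or
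$$|A_j|-|E|\le\binom{j+1}2-2j=\frac{j(j-3)}2.$$
By Theorem~\ref{t.main}, $\Delta(k,s)\le\max\{0,k(k-3)/2\}$.

For the lower bounds we use the following form of the computation in \cite{AK94,KSY}.

\begin{lemma}\label{l.lower}
Let $j\in[k]$, $h\in[j+1]$, $u=p_{K+1-j}$ and $v=p_{K+2+j}$. If $p_{K+h}^2<uv$ and $v\le u^2$, then $\Delta(k,s)\ge\binom h2-2j$.
\end{lemma}
\begin{proof}
Take $n=uv-1$. Then $A_j\setminus E$ contains all products of two distinct primes among $p_{K+1},\dots,p_{K+h}$. An element of $E\setminus A_j$ is divisible by some $p_a$ with $a\in[K+1-j,K]$, and any other prime factor would be at least $v$. Since $n<uv\le u^3$, this element is $p_a$ or $p_a^2$.
\end{proof}

\subsection{Positive density}
We need many clusters of primes that are followed by a longer gap. They are supplied by Maynard's sieve weights. The following is a special case of \cite[Proposition 6.1]{May}. In the notation there, we take all integers, all primes, the forms $m+h$, $B=D=1$, $\theta=1/3$ and $\xi=\rho/2$; the hypothesis on primes in progressions holds by the Bombieri--Vinogradov theorem. A set is \emph{admissible} if it misses a residue class modulo every prime.

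\begin{theorem}[Maynard]\label{t.may}
There are absolute constants $c_0,r_0>0$ with the following property. Fix $r\ge r_0$ and $0<\rho\le1/30$, and let $x$ be a sufficiently large integer. Call an integer \emph{sifted} if it has no prime factor below $x^\rho$. For every admissible set $H$ of $r$ positive integers not exceeding $\log x$, there is a random integer $m$ with $x\le m<2x$ such that:
\begin{itemize}
\item[(a)] each value of $m$ for which all $m+h$, $h\in H$, are sifted has probability $O_{r,\rho}\big((\log x)^r/x\big)$;
\item[(b)] for $h\in H$, $\Pr[m+h\text{ is prime}]\ge c_0(\log r)/r$;
\item[(c)] for $h\in H$, $\Pr[m+h\text{ is not sifted}]=O_r(\rho^2)$;
\item[(d)] for $h\notin H$ with $1\le h\le\log x$, and $D_h=\prod_{h'\in H}|h-h'|$,
$$\Pr[m+h\text{ is sifted}]=O_{r,\rho}\Big(\frac{D_h}{\varphi(D_h)\log x}\Big).$$
\end{itemize}
\end{theorem}

The summation over $H$ in the next proof is borrowed from the proof of \cite[Theorem 3.3]{May}.

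\begin{lemma}\label{l.cluster}
For each fixed $j\ge1$, the set of $K$ with $p_{K+j+1}^2<p_{K+1-j}\,p_{K+2+j}$ has positive lower density.
\end{lemma}
\begin{proof}
Choose $r\ge r_0$ with $c_0\log r\ge2j+3$. Let $T=\eta\log x$ with a small constant $\eta>0$, and let $H$ consist of $r$ positive multiples of $r!$ not exceeding $T/4$. Such a set is admissible.

By (b), the expected number of primes in $m+H$ is at least $2j+3$. So there are at least $2j+1$ of them with probability at least $3/r$. By (c), we can choose $\rho$ so that all elements of $m+H$ are sifted with probability at least $1-1/r$. By H\"older's inequality,
$$\sum_{h\le T,\,h\notin H}\frac{D_h}{\varphi(D_h)}\le2\sum_{i\le T}\Big(\frac i{\varphi(i)}\Big)^r=O_r(T).$$
So by (d) we can choose $\eta$ so that, with probability at least $1-1/r$, no other $m+h$ with $1\le h\le T$ is sifted.

All three events occur with probability at least $1/r$. By (a), they occur for $\gg x/(\log x)^r$ values of $m$; from here on the constants depend only on $j$. Such a value of $m$ determines $H$, and there are $\gg(\log x)^r$ choices of $H$. We obtain $\gg x$ integers $m$ with $x\le m<2x$ for which the interval $(m,m+T]$ contains at least $2j+1$ primes, all of them at most $m+T/4$.

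Call the largest of these primes $p_{K+j+1}$. Then
$$p_{K+j+1}^2\le(m+T/4)^2<m(m+T)<p_{K+1-j}\,p_{K+2+j}.$$
Each $K$ arises from at most $T$ values of $m$. Hence, for every large $x$, there are $\gg x/\log x$ suitable values $K\le\pi(3x)$.
\end{proof}

For fixed $j$ and large $K$ we have $p_{K+2+j}\le p_{K+1-j}^2$. So Lemma~\ref{l.lower} with $h=j+1$ applies to all large $K$ from Lemma~\ref{l.cluster}, and gives $\Delta(k,s)\ge j(j-3)/2$ whenever $k+s-1=K$ and $k\ge j$. Taking $j=k$ completes the proof of Theorem~\ref{t.k}. Taking $s=1$ and $j$ with $j(j-3)/2\ge C$ proves Theorem~\ref{t.s}(i).

\subsection{Large excess}
It remains to prove Theorem~\ref{t.s}(ii). We use Maier's theorem \cite{Mai}: for every $\beta>1$,
\begin{equation}\label{e.maier}
\limsup_{x\to\infty}\frac{\pi(x+(\log x)^\beta)-\pi(x)}{(\log x)^{\beta-1}}>1.
\end{equation}
Suppose that $\Delta(K,1)<(\log K)^C$ for all large $K$. We claim that for large $x$, for $x<v\le3x$ and $D=\pi(v)-\pi(x)$,
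\begin{equation}\label{e.convex}
\pi(\sqrt{xv})-\pi(x)\le\frac D2+O\big(\sqrt D+(\log x)^C\big).
\end{equation}
We may assume $D>100+2(\log3x)^C$, since the left-hand side is at most $D$. Put $j=\lfloor D/2\rfloor$, $K=\pi(x)+j$ and $h=\lceil3\sqrt j\rceil\le j+1$. Then
$$x<p_{K+1-j},\qquad v<p_{K+2+j}\le p_{K+1-j}^2,\qquad\binom h2-2j\ge j>(\log K)^C.$$
By Lemma~\ref{l.lower} and our assumption, $p_{K+h}^2\ge p_{K+1-j}\,p_{K+2+j}>xv$. Hence $\pi(\sqrt{xv})<\pi(x)+j+h$, which gives \eqref{e.convex}.

Fix $\epsilon\in(0,1)$. Put $W=(\log x)^{C+3}$, $\delta=\log(1+W/x)$ and $D_i=\pi(xe^{2^i\delta})-\pi(x)$. Let $I$ be the largest integer with $2^I\delta\le\epsilon$. For $0\le i<I$ we trivially have $D_{i+1}=O(2^iW)$, so \eqref{e.convex} yields
$$D_i\le\tfrac12D_{i+1}+O\big(2^{i/2}\sqrt W+(\log x)^C\big).$$
We iterate this and estimate $D_I$ by the prime number theorem:
$$\pi(x+W)-\pi(x)=D_0\le2^{-I}D_I+O\big(\sqrt W+(\log x)^C\big)\le\big(e^\epsilon+o(1)\big)\frac W{\log x}.$$
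Since $\epsilon$ is arbitrary, this contradicts \eqref{e.maier} with $\beta=C+3$.\qed

\section{Appendix: proofs of the numerical claims}

\begin{proof}[Proof of Claim~\ref{c.phi}]
We have $(K+1)yz<y^2(y+1)$, and $\log(y^2(y+1))\le0.61(y+1)$ for $y\ge11$. So $n<n_2$ and \eqref{e.theta} give $\log n<1.63(y+1)$. As $K\le(y-1)/2$, it follows from \eqref{e.w} and \eqref{e.theta} that
$$\theta(w)<\log2+0.815(y^2-1)<0.84y^2<\theta(y^2).$$
Thus $w<y^2$. For $x\ge y^3$, inequality \eqref{e.fan} now gives $\Phi(x,w)\ge\Phi(x,y^2)>x/(5L)$.

Otherwise $x=y^u$ with $2<u<3$. Since $n\le xy$, we get from \eqref{e.pi} and \eqref{e.w} that
$$\Phi(x,w)\ge\pi(x)-\pi(w)\ge\frac x{uL}-K(u+2).$$
It suffices to check that
$$g(u):=\frac{y^u}{u+2}\Big(\frac1u-\frac15\Big)\ge KL.$$
For $2\le u\le3$, the logarithmic derivative of $g$ is at least $L-\frac56-\frac14>0$. If $y\ge17$, then $g(2)=0.075y^2>cy>KL$ by \eqref{e.pi}. In the two remaining cases $x\ge n_1/y>y^{2.3}$. For $y=11$ we have $g(2.3)>13>5\log11$, and for $y=13$ we have $g(2.3)>19>6\log13$.
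\end{proof}

\begin{proof}[Proof of Claim~\ref{c.sum}]
By \eqref{e.pi}, $1/q_a<c/((K+a)\log z)$. Using $d\le K$, the convexity of $1/x$ and $K\ge5$, we obtain
$$\tau_\ell<\frac c{\log z}\int_{K+1/2}^{K+1/2+\ell(K+1)}\frac{dx}x\le\frac{c\,b_\ell}{\log z},\qquad\text{where }b_\ell=\log\Big(1+\frac{12\ell}{11}\Big).$$
Since $L<\log z$ and $c/\log z\le c/\log13<0.49$, the $\ell$-th summand in the claim, multiplied by $L$, is at most
$$T_\ell=\frac{c\,\gamma_\ell\,(0.49)^{\ell-2}\,b_\ell^{\ell-1}}{(\ell-1)!}.$$
Direct evaluation gives
$$\gamma_1<0.0858,\quad T_2<0.0734,\quad T_3<0.0233,\quad T_4<0.0067,\quad T_5<0.0017.$$
Both $\gamma_\ell$ and $b_\ell/\ell$ decrease with $\ell$, and $b_5/5<0.373$. Hence for $\ell\ge5$,
$$\frac{T_{\ell+1}}{T_\ell}\le0.49\,\frac{b_\ell}\ell\Big(\frac{b_{\ell+1}}{b_\ell}\Big)^{\ell}<0.49\cdot0.373\cdot e<\frac12.$$
The total is therefore less than $0.0858+0.0734+0.0233+0.0067+0.0034=0.1926$.
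\end{proof}

\end{document}
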